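# The wetting threshold and the size of islands for epitaxially strained films in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a strained film on an unbounded rigid substrate. We prove that there is a critical volume $V_c\in(0,\infty)$ such that minimizers exist if and only if the volume is at least $V_c$. This holds in every dimension, for the exact surface energy, and for general linear elasticity. It was previously known only for a two-dimensional scalar model in the small-slope approximation. We also determine the diameter and height of every minimizer up to constants, which proves a bound predicted by Bella, Goldman and Zwicknagl. The main tool is a scale-invariant inequality for the elastic energy that a profile can release.

## 1. Introduction

### 1.1 The model

Let $n\ge1$ and $d=n+1$. The physical case is $n=2$. A *profile* is a compactly supported Lipschitz function $h:\mathbb R^n\to[0,\infty)$. The film occupies $\Omega_h=\{(x,y):0<y<h(x)\}$ and has volume $\|h\|_1$. Its energy is
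$$
\mathcal F(h)=E(h)+S(h),\qquad E(h)=\inf_u\int_{\Omega_h}W(\nabla u),\qquad S(h)=\int_{\mathbb R^n}\psi(\nabla h).
$$
The infimum is over $u\in H^1(\Omega_h;\mathbb R^N)$ with $u(x,0)=Bx$ on $\{h>0\}$, where $B\in\mathbb R^{N\times n}$ is the misfit.

The elastic density $W$ is a quadratic form on $\mathbb R^{N\times d}$ of one of two types.

* **(W1)** $W$ is positive definite.
* **(W2)** (Linear elasticity.) $N=d$, $W(A)$ depends only on $A+A^T$, and $W$ is positive definite on symmetric matrices.

We assume that the energy density of a flat layer, $W_0=\min_{b\in\mathbb R^N}W(B|b)$, is positive. Here $(B|b)$ is $B$ with the column $b$ appended.

The surface density $\psi$ is also of one of two types.

* **(S1)** $\psi$ is convex and $\psi(p)\asymp\min\{|p|^2,|p|^q\}$ for some $q\in[1,2]$.
* **(S2)** $\psi$ is a norm. In this case we put $q=1$.

This covers the exact excess area and its large- and small-slope approximations:
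$$
\psi_{\rm ex}=\sqrt{1+|p|^2}-1\ \ (q=1),\qquad \psi_{\rm ls}=|p|\ \ (q=1),\qquad \psi_{\rm ss}=|p|^2\ \ (q=2).
$$
Positive constants $c,C$, and those implicit in $\asymp$, depend only on $n,W,B,\psi$.

Let $F(V)$ be the infimum of $\mathcal F$ over profiles of volume $V$. A *minimizing sequence* is a sequence of profiles of volume $V$ with $\mathcal F(h_k)\to F(V)$. Vertical walls and cuts can form in the limit, so as usual we use the relaxed energy
$$
\overline{\mathcal F}(h)=\inf\{\liminf\mathcal F(h_k):\ h_k\text{ profiles},\ h_k\to h\text{ in }L^1(\mathbb R^n)\}.
$$
A *minimizer* of volume $V$ is a nonnegative $h\in L^1$ with $\|h\|_1=V$ and $\overline{\mathcal F}(h)=F(V)$. Section 8 relates this to the explicit relaxed functionals in the literature.

### 1.2 Previous results

To my knowledge, the best results on this problem are those of Bella, Goldman and Zwicknagl [2], for $W(A)=|A|^2$ and $B=\mathrm{Id}$.

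* For $n=1$ and $\psi_{\rm ss}$, minimizers exist exactly when $V$ is at least a positive critical volume [2, Propositions 3.13, 3.16, Corollary 3.34]. For large $V$ their support has length $O(V^{3/5})$. The authors expect the true order to be $V^{2/5}$ [2, Proposition 3.32, Remark 3.33].
* For $n=1$ and $\psi_{\rm ls}$, minimizers exist if $F(V)<V$. Whether a wetting regime exists is left open: only $F(V)/V\to1$ as $V\to0$ is proved [2, Propositions 4.7, 4.10].
* For $n=1$ and both approximations, the scaling law and the large-volume shape are found. For $n=2$, only the scaling laws are proved.
* The exact energy is not treated. The authors expect its large-volume behaviour to resemble that of $\psi_{\rm ls}$.

On bounded or periodic substrates, mass cannot escape to infinity. There, relaxation and existence are known in two dimensions [4, 7] and in higher dimensions [5, 6]. Thin flat films are known to be global minimizers in two dimensions [8] and local minimizers in three [3]. Scaling laws are proved in [9] and, with dislocations, in [1].

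### 1.3 New results

Write
$$
R(h)=W_0\|h\|_1-E(h),\qquad \phi(t)=\min\{t,t^2\},\qquad \Phi(h)=\int\phi(|\nabla h|).
$$
Thus $R(h)$ is the elastic energy released relative to a flat layer.

**Theorem 1 (wetting inequality).** Every profile satisfies
$$0\le R(h)\le C\,\|h\|_1^{1/d}\,\Phi(h).$$

Put
$$
\gamma=\frac{qd}{qd+1},\qquad f(V)=\min\{V,V^\gamma\},\qquad L=V^{\gamma/d}.
$$

**Theorem 2 (main theorem).** Define $V_c$ by
$$
V_c^{-1/d}=\sup_{h\ne0}\frac{R(h)}{\|h\|_1^{1/d}S(h)},\tag{1}
$$
where the supremum is over profiles. Then $0<V_c<\infty$, and the following hold.

**(a)** $F(V)\asymp f(V)$ for all $V>0$. Moreover $F(V)=W_0V$ if and only if $V\le V_c$.

**(b)** If $V<V_c$, there is no minimizer. Every minimizing sequence flattens: $S(h_k)\to0$ and $\|(h_k-M)_+\|_1\to0$ for every $M>0$.

**(c)** If $V\ge V_c$, a minimizer exists. If $V>V_c$, every minimizing sequence is precompact in $L^1$ up to translations.

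**(d)** The transition is of first order: $F$ is concave and $F'(V_c+)<W_0=F'(V_c-)$.

**(e)** Uniformly in $V\ge V_c$, every minimizer satisfies
$$
\operatorname{diam}(\operatorname{supp}h)\asymp L,\qquad |\{h>0\}|\asymp L^n,\qquad \|h\|_\infty\asymp V/L^n .
$$

By (1), replacing $B$ by $e_0B$ multiplies $V_c$ by exactly $e_0^{-2d}$.

Parts (a) and (b) settle the wetting question for $\psi_{\rm ls}$. For $n=1$ and $\psi_{\rm ss}$, part (e) improves $V^{3/5}$ to the optimal $V^{2/5}$. For a three-dimensional linearly elastic film with exact surface energy, islands have energy, diameter and height of orders $V^{3/4}$, $V^{1/4}$ and $V^{1/2}$.

The last theorem confirms the expectation of [2] about the exact energy. Subscripts on $F$ indicate the choice of $\psi$.

**Theorem 3 (large volumes).**

**(a)** For each of $\psi_{\rm ex},\psi_{\rm ls},\psi_{\rm ss}$, the ratio $F(V)/V^\gamma$ is nondecreasing and has a finite positive limit as $V\to\infty$.

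**(b)** $0\le F_{\rm ls}(V)-F_{\rm ex}(V)\le CV^{n/(n+2)}$. In particular, the limits in (a) agree for $\psi_{\rm ex}$ and $\psi_{\rm ls}$.

**(c)** Let $n=1$ and $\psi=\psi_{\rm ex}$. Put
$$\kappa(T)=\inf\Big\{\int_{(0,1)\times(0,T)}W(\nabla u):u(x,0)=Bx\Big\},\qquad\kappa=\lim_{T\to\infty}\kappa(T).$$
Then $0<\kappa<\infty$ and $F(V)/V^{2/3}\to3\kappa^{1/3}$. If $h_V$ are minimizers, then up to translations $V^{-2/3}h_V(V^{1/3}\,\cdot)\to\kappa^{1/3}\mathbf 1_{(0,\kappa^{-1/3})}$ in $L^1$.

We make no claim about smoothness or uniqueness of minimizers.

The use of dilations and concavity comes from [2], and Lipschitz minorants were used for this model in [4]. Section 5 is a quantitative form of P.-L. Lions' strict subadditivity argument, combined with Widman's hole-filling trick. The proofs of Theorems 1–3 use only standard real analysis.

## 2. Preliminaries

**Restriction.** The affine map with gradient $(B|b)$, for the optimal $b$, shows that $R\ge0$. Restricting displacements to smaller domains gives
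$$
E(g)\le E(h)\ \text{ if }g\le h,\qquad E(h^+)+E(h^-)\le E(h)\ \text{ if }h^\pm\le h,\ h^+h^-=0.\tag{2}
$$

**Dilation.** All energies are translation invariant. The dilation $h\mapsto\lambda h(\cdot/\lambda)$ multiplies the volume, $E$ and $R$ by $\lambda^d$. It multiplies $S$ and $\Phi$ by $\lambda^n$. Hence the quotient in (1) is dilation invariant, and
$$F(V)=\inf_{\|h\|_1=1}\big(VE(h)+V^{n/d}S(h)\big).$$
So $F$ is concave and continuous on $(0,\infty)$. Small errors in volume can be corrected by dilation. Therefore *the minimizers are exactly the $L^1$ limits of minimizing sequences*.

**A comparison function.** Let $\Psi(t)=(1+t^2)^{q/2}-1$ for $t\ge0$. It is convex and increasing, and $\Psi(t)\asymp\min\{t^2,t^q\}$. It is a concave function of $t^2$, so $\Psi(\lambda t)\le\lambda^2\Psi(t)$ for $\lambda\ge1$. In both cases (S1) and (S2),
$$
c\Psi(|p|)\le\psi(p)\le C|p|^q,\qquad \phi(\varepsilon|p|)\le C\varepsilon^q\psi(p)\quad(0<\varepsilon\le1).\tag{3}
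$$
The last bound follows from $\phi(t)\le\min\{t^2,t^q\}$. In particular $\Phi\le CS$.

**Averaging.** Let $\langle g\rangle_\ell(x)$ be the mean of $g$ over the ball with centre $x$ and radius $\ell$, whose volume is $\omega_n\ell^n$. For a profile $g$, the quantity $|g-\langle g\rangle_\ell|(x)/\ell$ is at most the mean of $|\nabla g(x+tz)|$ over $|z|<\ell$ and $0<t<1$. Jensen's inequality gives, for $r\in[-\infty,\infty)$,
$$
\int_{x_1>r+\ell}\Psi\Big(\frac{|g-\langle g\rangle_\ell|}{\ell}\Big)\le C\int_{x_1>r}\psi(\nabla g).\tag{4}
$$

## 3. The wetting inequality

The domains $\Omega_h$ have no uniform regularity, so we avoid Korn's inequality and integrate the strain along segments. Write $e(w)=\frac12(\nabla w+\nabla w^T)$.

**Lemma 4.** Let $h$ be a profile on $\mathbb R$, and let $w\in C^1(\mathbb R^2;\mathbb R^2)$ vanish on $\{y=0\}$. Put $I=\int h\,\phi(|h'|)$. Then, with an absolute constant $C$,
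$$
\Big|\int_{\Omega_h}\partial_xw_1\Big|\le C\,I^{1/2}\,\|e(w)\|_{L^2(\Omega_h)}.
$$

*Proof. Step 1: a Lipschitz minorant.* Let
$$g_\pm(x)=\inf_{t\ge0}\{h(x\mp t)+t/2\},\qquad g=\min\{g_+,g_-\}.$$
These are profiles below $h$, and $g$ is $\frac12$-Lipschitz.

Let $(a,b)$ be a component of the bounded open set $\{g_+<h\}$. The function $g_+(x)-x/2$ is the running minimum of $h(x)-x/2$, so it is constant on $(a,b)$. Thus $g_+'=\frac12$ there. Since $h^2-g_+h$ vanishes at $a$ and $b$, integrating its derivative gives
$$
\frac12\int_a^bh=\int_a^b(2h-g_+)h'\le2\int_a^bh|h'|\le\frac14\int_a^bh+16\int_a^bh\,\phi(|h'|).
$$
Here we used $t\le\frac18+8\phi(t)$. Summing over components, and treating $g_-$ by reflection, we get $\int_{\{g<h\}}h\le128I$. Almost everywhere on $\{g=h\}$ we have $g'=h'$, and so $g'^2=\phi(|h'|)$. Consequently
$$
|\Omega_h\setminus\Omega_g|\le128I,\qquad\int g\,g'^2\le33I.\tag{5}
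$$
Since $|\partial_xw_1|\le|e(w)|$, the first bound and Cauchy–Schwarz control the integral over $\Omega_h\setminus\Omega_g$.

*Step 2: the integral over $\Omega_g$.* Differentiating $\int_0^{g(x)}w_1\,dy$ in $x$ shows that
$$\int_{\Omega_g}\partial_xw_1=-\int w_1(x,g(x))\,g'(x)\,dx .$$
Define $T_\pm(x,t)=(x\mp(g(x)-t),\,t)$. Since $g$ is $\frac12$-Lipschitz, $T_\pm$ maps $\Omega_g$ injectively into itself, with Jacobian $1\mp g'\ge\frac12$.

The segment $t\mapsto T_\pm(x,t)$ joins the substrate to $(x,g(x))$ in the direction $\xi_\pm=(\pm1,1)$. Hence
$$
w(x,g(x))\cdot\xi_\pm=\int_0^{g(x)}\xi_\pm\cdot e(w)(T_\pm(x,t))\,\xi_\pm\,dt .
$$
Now $2w_1=w\cdot\xi_+-w\cdot\xi_-$, so
$$
\Big|\int_{\Omega_g}\partial_xw_1\Big|\le\sum_\pm\int_{\Omega_g}|g'|\;|e(w)|\circ T_\pm\le2\sqrt2\Big(\int g\,g'^2\Big)^{1/2}\|e(w)\|_{L^2(\Omega_g)}.
$$
The second bound in (5) finishes the proof. ∎

**Lemma 5.** In every dimension, $R(h)\le C\int h\,\phi(|\nabla h|)$.

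*Proof.* Let $A_0=(B|b_0)$ attain $W_0$, and write
$$W(A_0+A)=W_0+2\sigma:A+W(A).$$
Optimality of $b_0$ gives $\sigma e_d=0$.

For an admissible $u$, put $v(z)=u(z)-A_0z$ and extend $v$ by zero to $\{y\le0\}$. Then $v\in H^1(\{y<h(x)\})$. Let $X^2=\int_{\Omega_h}W(\nabla v)$ and $I=\int h\,\phi(|\nabla h|)$. We claim that
$$\Big|\int_{\Omega_h}\sigma:\nabla v\Big|\le CI^{1/2}X.\tag{6}$$
By translating $v$ slightly upwards and mollifying, we may assume that $v$ is smooth and vanishes on $\{y\le0\}$.

In case (W1), $\sigma:\nabla v$ is a linear combination of the derivatives $\partial_iv_j$ with $i\le n$. Apply Lemma 4 to $w=(v_j,0)$ on each plane parallel to $e_i$ and $e_d$.

In case (W2), $\sigma$ is symmetric and annihilates $e_d$. So $\sigma=\sum_{i\le n}s_i\,\tau_i\otimes\tau_i$ with *horizontal* orthonormal vectors $\tau_i$, and $\sigma:\nabla v=\sum_is_i\,\partial_{\tau_i}(v\cdot\tau_i)$. Apply Lemma 4 to $w=(v\cdot\tau_i,\,v\cdot e_d)$ on each plane parallel to $\tau_i$ and $e_d$.

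In both cases the planar strain satisfies $|e(w)|^2\le CW(\nabla v)$, and the slope of the sliced profile is at most $|\nabla h|$. Integrating over the planes and using Cauchy–Schwarz gives (6). Therefore
$$\int_{\Omega_h}W(\nabla u)\ge W_0\|h\|_1-2CI^{1/2}X+X^2\ge W_0\|h\|_1-C^2I.\qquad∎$$

Applying Lemma 5 to $\min\{h,M\}$ and using (2), we obtain, for every $M>0$,
$$
R(h)\le CM\,\Phi(h)+W_0\|(h-M)_+\|_1.\tag{7}
$$

**Lemma 6.** With $\nu=(\|h\|_1/M^d)^{1/n}$,
$$\|(h-M)_+\|_1\le CM(\nu+\nu^2)\,\Phi(h).$$

*Proof.* By dilation we may take $M=1$. Put
$$k=\min\{h,1\},\qquad a=1+\tfrac1n,\qquad z=hk^a,\qquad J=\int zk^{1/n}.$$
Then $J\ge\|(h-1)_+\|_1$, $J\ge\int k^{2a}$, and $|\nabla z|\le3k^a|\nabla h|$. The Hölder and Sobolev inequalities, with $n/(n-1)=\infty$ if $n=1$, give
$$
J\le\nu\|z\|_{n/(n-1)}\le C\nu\int k^a|\nabla h|\le C\nu\big(\Phi(h)+\sqrt{J\,\Phi(h)}\big).
$$
In the last step we split according to whether $|\nabla h|>1$, and used Cauchy–Schwarz where $|\nabla h|\le1$. Young's inequality yields $J\le C(\nu+\nu^2)\Phi(h)$. ∎

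**Proof of Theorem 1.** Take $M=\|h\|_1^{1/d}$ in (7) and in Lemma 6. ∎

The inequality improves when the surface energy is small.

**Lemma 7.** For each $V_1>0$ there is $\delta>0$ such that $\|h\|_1\le V_1$ and $S(h)\le\delta$ imply $R(h)\le S(h)/2$.

*Proof.* By (7) and $\Phi\le CS$, we can fix $M$ so small that
$$R(h)\le S(h)/4+W_0\|(h-2M)_+\|_1.$$
By Lemma 6, the volume of $g=(h-M)_+$ tends to zero with $\delta$, uniformly in $h$. Now apply Lemma 6 to $g$. Since $\Phi(g)\le CS(h)$, we get $W_0\|(g-M)_+\|_1\le S(h)/4$ for small $\delta$. Finally, $(g-M)_+=(h-2M)_+$. ∎

## 4. The scaling law and the wetting regime

**Proof of Theorem 2(a).** Fix a profile $\theta$ of volume one supported in the unit ball, and let $h=V\lambda^{-n}\theta(\cdot/\lambda)$. By (3),
$$S(h)\le CV^q\lambda^{n-qd}.$$
Letting $\lambda\to\infty$ gives $F(V)\le W_0V$. The displacement $(1-y/\lambda)_+Bx$ gives $E(h)\le C\lambda^d$. Taking $\lambda=L$ then gives $F(V)\le CV^\gamma$.

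For the lower bound, let $h$ be any profile of volume $V$, and let $0<\varepsilon\le1$. Apply Theorem 1 to the flattened profile $\varepsilon h\le h$. By (2) and (3),
$$
W_0\,\varepsilon V\le E(h)+C(\varepsilon^{qd+1}V)^{1/d}S(h).\tag{8}
$$
The choice $\varepsilon=\min\{1,V^{-1/(qd+1)}\}$ gives $f(V)\le C\mathcal F(h)$. Thus $F\asymp f$.

The supremum in (1) is finite by Theorem 1. It is positive because $F(V)<W_0V$ for large $V$. So $0<V_c<\infty$, and every profile of volume $V$ satisfies
$$
\mathcal F(h)=W_0V+S(h)-R(h)\ge W_0V+\big(1-(V/V_c)^{1/d}\big)S(h).\tag{9}
$$
Hence $F(V)=W_0V$ for $V\le V_c$. If $V>V_c$, take a nearly optimal profile in (1) and dilate it to volume $V$. It has $R>S$, so $F(V)<W_0V$. ∎

**Proof of Theorem 2(b).** If $V<V_c$, then (9) forces $S(h_k)\to0$ along every minimizing sequence. By Lemma 6, $\|(h_k-M)_+\|_1\to0$ for all $M>0$. Any $L^1$ limit would therefore vanish, which is impossible for $V>0$. ∎

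**Lemma 8.** Let $V\ge V_c$, and let $(h_k)$ be a minimizing sequence with $S(h_k)\to s$. If $V>V_c$ or $s>0$, then $s\ge cF(V)$. Moreover, at $V=V_c$ there is a minimizing sequence with $s>0$.

*Proof.* Suppose first that $F(V)\le W_0V/2$. Use (8) with
$$\varepsilon=\frac{2F(V)}{W_0V}\le CV^{-1/(qd+1)}.$$
In the limit we get $2F(V)\le F(V)+Cs$, as required.

Otherwise, by (a), $V\le V_1$ for a constant $V_1$. Take $\delta$ from Lemma 7. If $s<\delta$, that lemma gives $F(V)\ge W_0V+s/2$. This forces $s=0$ and $V\le V_c$, contrary to the hypothesis. Hence $s\ge\delta\ge\delta F(V)/(W_0V_1)$.

For the last assertion, take a maximizing sequence for (1) and dilate it to volume $V_c$. Then $R(h_k)/S(h_k)\to1$. Since $R(h_k)\le W_0V_c$, the numbers $S(h_k)$ are bounded, and so $\mathcal F(h_k)\to W_0V_c$. By Lemma 7, $S(h_k)$ stays away from zero. Pass to a subsequence along which it converges. ∎

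## 5. Confinement and existence

Fix $V\ge V_c$ and put
$$\beta=F(V)/V\asymp V^{\gamma-1},\qquad D(g)=\mathcal F(g)-\beta\|g\|_1.$$
Let $g$ be a profile of volume $mV$ with $0<m\le1$. Dilating it to volume $V$ gives $mF(V)\le E(g)+m^{1/d}S(g)$. Hence
$$
D(g)\ge(1-m^{1/d})S(g)\ge\frac{1-m}{d}\,S(g)\ge0.\tag{10}
$$
This also holds for $g=0$.

**Lemma 9 (splitting).** Let $h$ be a profile of volume $V$. Let $h^\pm\le h$ be profiles with $h^+h^-=0$ and $\|h^+\|_1=mV$, where $m\le\frac12$. Denote the lost volume and the added surface energy by
$$\Gamma=V-\|h^+\|_1-\|h^-\|_1,\qquad\Delta=S(h^+)+S(h^-)-S(h).$$
Then
$$
\frac md\,S(h^-)+(1-m^{1/d})S(h^+)\le D(h)+\beta\Gamma+\Delta.\tag{11}
$$
If moreover $S(h)\ge c_0F(V)$, then
$$
\mathcal F(h^+)\le(1+d/c_0)\big(D(h)+\beta\Gamma+\Delta_+\big).\tag{12}
$$

*Proof.* By (2), $D(h^+)+D(h^-)\le D(h)+\beta\Gamma+\Delta$. Since $\|h^-\|_1\le(1-m)V$, (10) gives (11).

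Let $X=D(h)+\beta\Gamma+\Delta_+$. Then $D(h^+)\le X$, because $D(h^-)\ge0$. Also
$$1-m^{1/d}\ge(1-m)/d\ge m/d,$$
so the left side of (11) is at least $\frac md(S(h)+\Delta)$. It follows that $\frac mdS(h)\le X$. Finally, $\mathcal F(h^+)=D(h^+)+mF(V)\le X+dX/c_0$. ∎

**Proposition 10 (confinement).** Let $(h_k)$ be a minimizing sequence with $\lim S(h_k)>0$. After translations and passage to a subsequence,
$$\int_{\mathbb R^n\setminus[-CL,CL]^n}h_k\to0 .$$

*Proof.* By Lemma 8 we may assume $S(h_k)\ge cF(V)$. Translate $h_k$ so that each coordinate hyperplane bisects its volume. It suffices to treat the half-space $\{x_1>CL\}$, since the other $2n-1$ half-spaces are handled in the same way.

For $r\ge0$ put
$$v_k(r)=\int_{x_1>r}h_k,\qquad s_k(r)=\int_{x_1>r}\psi(\nabla h_k).$$
By Helly's theorem, along a subsequence these converge pointwise to nonincreasing functions $v\le V/2$ and $s\le F(V)$. Also $D(h_k)\to0$. We must show that $v(CL)=0$.

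The *cut at $t$ of width $\rho$* is defined as follows. Set $\zeta=(1-|x_1-t|/\rho)_+$. Let $h^+$ and $h^-$ be the parts of $(1-\zeta^2)h_k$ in $\{x_1>t\}$ and $\{x_1<t\}$. These are profiles, and Lemma 9 applies when $t\ge0$.

**Case (S1).** Put $T(r)=f(v(r))+s(r)$. Fix $r\ge0$ with $v(r)>0$, and cut at $r+2\rho$ with width $\rho$. Write $r'=r+3\rho$.

On $\{\zeta>0\}$,
$$\nabla\big((1-\zeta^2)h_k\big)=(1-\zeta^2)\nabla h_k+\zeta^2\big(-2h_k\nabla\zeta/\zeta\big).$$
By convexity and (S1), the value of $\psi$ at this vector is at most
$$\psi(\nabla h_k)+C\zeta^2\,\Psi\big(2h_k/(\rho\zeta)\big)\le\psi(\nabla h_k)+C\Psi(h_k/\rho).$$
This bounds $\Delta$. Also $\Gamma\le v_k(r)-v_k(r')$, and Theorem 2(a) gives $\mathcal F(h^+)\ge c\,\big(f(v_k(r'))+s_k(r')\big)$. So (12) yields
$$
T(r')\le C\beta\big(v(r)-v(r')\big)+C\limsup_k\int_{x_1>r+\rho}\Psi(h_k/\rho).\tag{13}
$$

Take $\rho=\Lambda\ell$, with $\Lambda\ge2$ and $\ell>0$ to be chosen. By convexity and $\Psi(0)=0$,
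$$
\Psi(h_k/\rho)\le\frac1\Lambda\Big[\Psi\Big(\frac{|h_k-\langle h_k\rangle_\ell|}{\ell}\Big)+\Psi\Big(\frac{\langle h_k\rangle_\ell}{\ell}\Big)\Big].
$$
On $\{x_1>r+\ell\}$, the function $\langle h_k\rangle_\ell$ is at most $v_k(r)/(\omega_n\ell^n)$ and has integral at most $v_k(r)$. Using (4) and the monotonicity of $\Psi(t)/t$, we bound the last term of (13) by
$$\frac C\Lambda\Big(s(r)+\ell^n\,\Psi\big(v(r)/\ell^d\big)\Big).$$

Choose $\ell=v(r)^{1/(d+1)}$ if $v(r)\le1$, and $\ell=v(r)^{\gamma/d}$ otherwise. Using $\Psi(t)\le Ct^2$ in the first case and $\Psi(t)\le Ct^q$ in the second, we get
$$\ell^n\,\Psi\big(v(r)/\ell^d\big)\le Cf(v(r)),\qquad\ell\le T(r)^{1/(d+1)}+T(r)^{1/d}.$$
Next, $f'\ge\gamma f(V)/V\ge c\beta$ almost everywhere on $(0,V)$. Since $s$ is nonincreasing, it follows that $\beta(v(r)-v(r'))\le C(T(r)-T(r'))$.

Fixing $\Lambda$ to be a large constant, (13) becomes
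$$T(r')\le C_1\big(T(r)-T(r')\big)+\tfrac12T(r).$$
Thus $T(r')\le\vartheta T(r)$, where $\vartheta=(C_1+\frac12)/(C_1+1)<1$.

Start from $r_0=0$ and set $r_{j+1}=r_j'$, stopping if $v(r_j)=0$. Then $T(r_j)\le\vartheta^jT(0)\le C\vartheta^jL^d$. Since $L\ge c$,
$$\sum_j(r_{j+1}-r_j)\le C\big(L^{d/(d+1)}+L\big)\le CL.$$
By monotonicity, $v(CL)=0$.

**Case (S2).** Fix $k$ and $r\ge0$, and put
$$a=\int_{\{x_1=r\}}h_k\,d\mathcal H^{n-1}=-v_k'(r),\qquad m_k=v_k/V.$$
Cut at $r$ and let $\rho\to0$. In the transition layer the gradient of the cut profile is $-2\zeta h_k\nabla\zeta+O(1)$. Hence
$$\Gamma\to0,\qquad \Delta\to\Delta_0:=2a\psi(e_1),\qquad S(h^+)\to s_k(r)+a\psi(e_1).$$
Since $\psi$ is a norm,
$$s_k(r)\ge\psi\Big(\int_{x_1>r}\nabla h_k\Big)=a\psi(e_1).$$
So the limit of $S(h^+)$ is at least $\Delta_0$.

The left side of (11) equals
$$\frac md\big(S(h_k)+\Delta\big)+\Big(1-m^{1/d}-\frac md\Big)S(h^+),$$
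and the last coefficient is nonnegative. In the limit $\rho\to0$ we therefore obtain
$$\frac{m_k(r)}{d}\,S(h_k)\le D(h_k)+m_k(r)^{1/d}\Delta_0.$$
Since $S(h_k)\ge c\beta V$, this implies
$$c\beta\,m_k\le D(h_k)/V-C\big(m_k^{1+1/d}\big)'.$$

Integrate over $(r,r')$ and let $k\to\infty$. For $m=v/V$ we get
$$\beta(r'-r)\,m(r')\le C_2\,m(r)^{1+1/d}\qquad(0\le r<r').$$
So, as long as $m(r)>0$, a step of length $2C_2m(r)^{1/d}/\beta$ at least halves $m$. These steps have total length at most $C/\beta$. As $q=1$, we have $1/\beta\asymp L$, and again $v(CL)=0$. ∎

**Proof of Theorem 2(c).** If $V>V_c$, take any minimizing sequence. If $V=V_c$, take the one constructed in Lemma 8. By that lemma, Proposition 10 applies to a subsequence.

Since $|p|\le1+C\psi(p)$, the translated sequence is bounded in $W^{1,1}$ on $(-CL,CL)^n$. Rellich's theorem and Proposition 10 give a subsequence converging in $L^1(\mathbb R^n)$. Its limit is a minimizer. ∎

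**Proof of Theorem 2(d).** Concavity was shown in Section 2. Dilating the critical sequence of Lemma 8 gives
$$F(tV_c)\le t\,(W_0V_c-s)+t^{n/d}s,$$
with equality at $t=1$. Hence $F'(V_c+)\le W_0-s/(dV_c)<W_0$. ∎

## 6. The size of minimizers

We prove Theorem 2(e). Let $h$ be a minimizer of volume $V\ge V_c$, and let $h_k\to h$ in $L^1$ be a minimizing sequence. Passing to a subsequence, we may assume that $h_k\to h$ almost everywhere and that $S(h_k)$ converges. By Lemma 6 its limit is positive, because $h\ne0$.

**Diameter.** Apply Proposition 10. The translations used there are bounded, since otherwise a subsequence of $h_k$ would tend to zero locally in $L^1$. Along a subsequence they converge. Hence $h$ is supported in a cube of side $CL$. In particular $|\{h>0\}|\le CL^n$ and $\|h\|_\infty\ge cV/L^n$.

**A level-set inequality.** For $0\le t<\|h\|_\infty$ put
$$g=(h-t)_+,\qquad g_k=(h_k-t)_+,\qquad w(t)=\|g\|_1,\qquad\mu(t)=|\{h>t\}|.$$
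By (10),
$$0\le D(\min\{h_k,t\})\le D(h_k)+\beta\|g_k\|_1-S(g_k).$$
So $\limsup S(g_k)\le\beta w$. By (4) and Fatou's lemma, for every $\ell>0$,
$$\int\Psi\big(|g-\langle g\rangle_\ell|/\ell\big)\le C\beta w.$$

Let $P=V/L^d$. Then $P\ge c$, $P^q=L$ and $\beta\le C/P$. Because $P\ge c$, we have $\tau\le P+CP^{1-q}\Psi(\tau)$ for all $\tau\ge0$. Integrating $g\le|g-\langle g\rangle_\ell|+\langle g\rangle_\ell$ over $\{h>t\}$ therefore gives
$$
w\le\ell P\mu+C_3\frac{\ell}{L}\,w+\frac{\mu}{\omega_n\ell^n}\,w .
$$

Choose $\ell$ with $\omega_n\ell^n=4\mu$. If $C_3\ell/L\le\frac14$, then $w\le2\ell P\mu$. Otherwise $\mu\ge cL^n$, and we use $w\le V=PL^d$. In both cases,
$$
w(t)\le CP\,\mu(t)^{d/n}.\tag{14}
$$

**Base and height.** At $t=0$, (14) gives $|\{h>0\}|\ge cL^n$. This also bounds the diameter from below by $cL$.

The function $w$ is Lipschitz and $w'=-\mu$ almost everywhere. So (14) gives $-(w^{1/d})'\ge cP^{-n/d}$ as long as $w>0$. Therefore
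$$\|h\|_\infty\le CV^{1/d}P^{n/d}=CLP=CV/L^n.$$
This completes the proof of Theorem 2. ∎

## 7. Large volumes

We first record a cutoff estimate for $\psi_{\rm ex}$. Let $h$ have compact support. Let $\eta\in C_c^\infty(\mathbb R^n;[0,1])$ equal one near that support, and let $h_k\ge0$ converge to $h$ in $L^1$ on $\operatorname{supp}\eta$. Since $\psi_{\rm ex}$ is radially increasing and $1$-Lipschitz,
$$
S(\eta h_k)\le\int_{\operatorname{supp}\eta}\psi_{\rm ex}(\nabla h_k)+\int h_k|\nabla\eta|,\qquad\int h_k|\nabla\eta|\to0.\tag{15}
$$
Together with (2) and Theorem 2(e), this gives the following.

> **(∗)** Every minimizer for $\psi_{\rm ex}$ is the $L^1$ limit of profiles that are supported in a cube of side $CL$ and whose energies tend to $F(V)$.

**Proof of Theorem 3(a).** All three densities satisfy $\psi(\varepsilon p)\le\varepsilon^q\psi(p)$ for $0<\varepsilon\le1$. Given a profile $h$ of volume $V$, dilate $\varepsilon h$ by the factor $\varepsilon^q$. The result has volume $\varepsilon^{qd+1}V$, and by (2) its energy is at most $\varepsilon^{qd}\mathcal F(h)$. Hence $F(tV)\le t^\gamma F(V)$ for $0<t\le1$. The limit is finite and positive by Theorem 2(a). ∎

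**Proof of Theorem 3(b).** We have $\psi_{\rm ex}\le\psi_{\rm ls}\le\psi_{\rm ex}+1$. Thus $F_{\rm ex}\le F_{\rm ls}\le W_0V$, with equality throughout below the critical volume for $\psi_{\rm ex}$. For all other volumes, (∗) and the continuity of $F_{\rm ls}$ give $F_{\rm ls}\le F_{\rm ex}+CL^n$. Here $L=V^{1/(n+2)}$ and $\gamma=\frac{n+1}{n+2}$. ∎

**Proof of Theorem 3(c).** Now $L=V^{1/3}$. The function $\kappa(T)$ is nondecreasing, and the test function $(1-y)_+Bx$ shows that it is bounded.

For $b>0$, consider trapezoids of volume $V$ and base $bL$ that approach a rectangle. They give
$$F(V)\le(\kappa b^2+2/b)L^2.$$
By Theorem 2(a) this forces $\kappa>0$. The expression $\kappa b^2+2/b$ has its unique minimum $3\kappa^{1/3}$ at $b_*=\kappa^{-1/3}$.

By (∗), choose a profile $\tilde h$ supported in an interval of length $CL$, with $\|\tilde h-h_V\|_1\le1$ and $\mathcal F(\tilde h)\le F(V)+1$. Put
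$$g(x)=L^{-2}\tilde h(Lx),\qquad H=\frac12\int|g'|,\qquad\delta=L^{-1/2}.$$
As $V\to\infty$, we have $\|g\|_1\to1$. Moreover $g\le H$ and $S(\tilde h)\ge2HL^2-CL$.

Let $I_1,I_2,\dots$ be the components of $\{g>\delta\}$, with lengths $C\ge b_1\ge b_2\ge\dots$. Put $b_2=0$ if there is only one. On $I_j$ we have $g-\delta\le\frac12\int_{I_j}|g'|$. Hence
$$
\|g\|_1\le C\delta+b_1H,\qquad\int_{\mathbb R\setminus I_1}g\le C\delta+b_2H.\tag{16}
$$

The film $\Omega_{\tilde h}$ contains the disjoint rectangles $LI_j\times(0,L^{3/2})$. Their ratios of height to width are at least $cL^{1/2}$. So $E(\tilde h)\ge(\kappa-o(1))(b_1^2+b_2^2)L^2$, and therefore
$$
3\kappa^{1/3}\ge F(V)/L^2\ge\kappa b_1^2+\kappa b_2^2+2H-o(1),\qquad b_1H\ge1-o(1).
$$
It follows that $F(V)/L^2\to3\kappa^{1/3}$, $b_1\to b_*$, $b_2\to0$ and $H\to1/b_*$.

By (16), the mass of $g$ outside $I_1$ tends to zero. On $I_1$,
$$\int_{I_1}|H-g|=b_1H-\int_{I_1}g\to0.$$
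So, after translation, $g\to b_*^{-1}\mathbf 1_{(0,b_*)}$ in $L^1$. The rescaled $h_V$ is within $1/V$ of $g$ in $L^1$, and has the same limit. ∎

## 8. The explicit form of the relaxed problem

This section is not used in the proofs above. It shows that our minimizers correspond to equilibrium pairs $(u,h)$ in the established sense.

**The models of [2].** Let $n=N=1$, $W=|\cdot|^2$, $B=1$, and $\psi=\psi_{\rm ss}$ or $\psi_{\rm ls}$. In [2] the admissible profiles lie in $H^1$, or are lower semicontinuous with bounded variation. Propositions 3.6 and 4.1 of [2] state two facts.

1. Every admissible pair can be approximated by compactly supported Lipschitz configurations with the same volume and no larger limiting energy.
2. Tight sequences of bounded energy have admissible subsequential limits, and the energy is lower semicontinuous along them.

Hence the infimum and the minimizing profiles in [2] are the same as ours.

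**Exact area and linear elasticity.** Assume (W2) and $\psi=\psi_{\rm ex}$. Fix a ball $U\subset\mathbb R^n$ centred at the origin and $M>0$. Put
$$Z=U\times(-1,M+1),\qquad Z_h=\{(x,y)\in Z:y<h(x)\}.$$
For $h\in BV(U;[0,M])$ and $u\in GSBD^2(Z)$ with $u=Bx$ on $\{y<0\}$ and $u=0$ outside $Z_h$, let
$$
\overline G(u,h)=\int_{\Omega_h}W(e(u))+\mathcal H^n(\partial^*Z_h\cap Z)+2\,\mathcal H^n(J_u'\cap Z_h^1).
$$
Set $\overline G=\infty$ for all other pairs. Here $GSBD^2$ is the space of generalized special functions of bounded deformation with square-integrable strain and jump set of finite measure. The set $Z_h^1$ consists of the points of density one of $Z_h$, and $J_u'$ is the union of the upward vertical half-lines starting on the jump set of $u$.

Crismale and Friedrich [6, Theorems 2.4 and 2.5] prove that $\overline G$ is the lower semicontinuous envelope of
$$\int_{\Omega_h}W(e(u))+\int_U\sqrt{1+|\nabla h|^2},$$
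defined on $C^1$ profiles with values in $[0,M]$ and $H^1$ displacements. The topology is convergence of $u$ in measure and of $h$ in $L^1$. They also prove that sequences of bounded energy are precompact. By a diagonal argument, so are sequences on which $\overline G$ is bounded.

**Proposition 11.** If $0\le h\le M$ and $h$ has compact support in $U$, then
$$\overline{\mathcal F}(h)=\min_u\overline G(u,h)-|U|.$$

*Proof.* Choose $\eta$ as in (15), with support in $U$. Let $(u_k,h_k)$ be a recovery sequence for $\overline G(u,h)$. Restricting $u_k$ to $\Omega_{\eta h_k}$ and using (15) gives $\overline{\mathcal F}(h)\le\overline G(u,h)-|U|$.

Conversely, let $h_k\to h$ be profiles with $\mathcal F(h_k)\to\overline{\mathcal F}(h)<\infty$. By (2) and (15), we may replace $h_k$ by $\min\{\eta h_k,M\}$. Choose almost optimal displacements $u_k$, and extend them by $Bx$ into the substrate and by zero above the film. They jump only on the graph of $h_k$, so
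$$\overline G(u_k,h_k)=\mathcal F(h_k)+|U|+o(1).$$
Compactness and lower semicontinuity give $u$ with $\overline G(u,h)-|U|\le\overline{\mathcal F}(h)$. ∎

By Theorem 2(e), Proposition 11 applies to every minimizer. So for each $V\ge V_c$, the infimum $F(V)$ is attained by a pair $(u,h)$ for the explicit energy $\overline G-|U|$, with $h$ bounded and compactly supported.
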